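\documentclass[aps]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\av}{\mathbb{E}}
\newcommand{\Wc}{W_{\rm cl}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tbeta}{\tilde\beta}

\begin{document}

\title{Image Interaction of a Charge with an Interacting Two Dimensional Electron Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The image potential near one plane and between two planes of electrons is derived from the full many-body Hamiltonian, at arbitrary density and with rigorous error bounds. For one plane with Gaussian charge disorder of any nonzero strength, the mean energy of a charge $Z$ at distance $z$ is $-Z^2/4z+o(1/z)$. For one or two planes with a background that becomes uniform at a suitable rate, the image law holds in typical samples. For an exactly uniform background it is an upper bound, up to $O(z^{-2}\ln z)$.
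\end{abstract}

\maketitle

\section{Introduction}

The image force on a charge is a collective effect of the electrons in a conductor. Bohm and Pines \cite{BP} described collective motion by a canonical transformation to plasmon variables. Durgut and Mete \cite{DM} applied it to one and two planes of electrons and recovered the classical images. Their potential is read off from one term of the transformed Hamiltonian, and the remaining couplings to the plasmons are not estimated. Stern \cite{Stern} obtained the screening by a plane in the random phase approximation (RPA). Density functional theory has supplied the position of the image plane \cite{LK}, nonlinear screening in two dimensions \cite{ZNE} and the exchange potential outside a plane \cite{Naz}. All of these rest on an approximate response function or energy functional. The general screening sum rules assume a decay of correlations \cite{Martin}, and screening by localized electrons has been discussed on the basis of the Coulomb gap \cite{BSE}.

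Proofs of screening exist for dilute classical plasmas \cite{BF} and for mean field theories \cite{LS,LMM,Levitt}. For the many-body Coulomb Hamiltonian, the thermodynamic limit with random nuclei is known \cite{BL}, and a recent preprint establishes the high density correlation energy in three dimensions \cite{CMZ}. These last two results concern the energy per particle, and do not resolve a total energy of order $1/z$ in an infinite system. To our knowledge the image law has not been derived from the many-body Hamiltonian with a controlled error.

In this paper such a derivation is given for static charges at zero temperature. The electrons interact at full strength, and no assumption is made about the phase they form. The positive background is allowed a Gaussian random part. Three results are obtained.

(i) For one plane with any fixed nonzero disorder, the mean energy obeys the image law at large distance, Eqs.~(\ref{limit}) and (\ref{law}). A bound for one or two planes, uniform in the size of the system, is Eq.~(\ref{mean}).

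(ii) For the uniform background of \cite{DM}, the energy of charges at distance $h$ exceeds the image energy by at most $O(h^{-2}\ln h)$, Eq.~(\ref{clean}). The matching lower bound for this case is not proved.

(iii) A random modulation of the background whose amplitude tends to zero is enough to give both bounds in typical samples, for one plane and for two, Eqs.~(\ref{typical}) and (\ref{two}).

Several known ideas are used. Stability of the ground state against adding and removing an electron is the starting point of Efros and Shklovskii \cite{ES}, and weighted removal inequalities go back to Lieb \cite{Lieb}. The comparison of a response with the sample to sample fluctuation of the energy follows Imry and Ma \cite{IM} and Aizenman and Wehr \cite{AW}. The displaced trial state is a nonlinear version of the one behind the third moment sum rule \cite{Iwa}, and is analogous to the transport method for classical Coulomb gases \cite{LeS}. The new points are a volume independent bound on the potential in the exact ground state, and the fact that in two dimensions this bound forces perfect screening.

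\section{2D Electron Gas in a Random Background}

We consider one plane at $z=0$, or two planes at $z=0$ and $z=d\ge4$, labelled by $m$. Each is a periodic square $\Lambda$ of side $L$, with $L\ge d$ for two planes. The distance on this torus is written $|x|$, and $\hat f(k)=\int_\Lambda f e^{-ik\cdot x}d^2x$. We set $e=1$. The Coulomb potential carries the usual convergence factor $e^{-\lambda r}$ with $\lambda=1/L$, which disappears in the thermodynamic limit. With $\omega=\sqrt{k^2+\lambda^2}$, define
\begin{equation}
\hat v_s(k)={2\pi\over\omega}\,e^{-\omega s},\qquad \hat P_s(k)=e^{-\omega s}.
\end{equation}
These are the periodic sums of $e^{-\lambda r}/r$ and of $s(1+\lambda r)e^{-\lambda r}/2\pi r^3$, where $r^2=x^2+s^2$. Thus $v_s$ is the potential of a unit charge at height $s$, and
\begin{equation}\label{semi}
P_s>0,\qquad \int P_s\le1,\qquad v_s*P_t=v_{s+t},\qquad v_s-v_t=2\pi\int_s^tP_{s'}\,ds'.
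\end{equation}
The nearest term of each sum sets its size, so that for $0<s\le2L$ and $p\le3$,
\begin{equation}\label{kernel}
{c\,s\over(s+|x|)^3}\le P_s(x)\le{C\,s\over(s+|x|)^3},\qquad |\nabla^pv_s(x)|\le{C\over(s+|x|)^{1+p}}.
\end{equation}
The last bound also holds for $s=0$.

For surface charges $f_m$ we write $\tilde f_m=f_m+P_d*f_{m'}$, where $m'$ is the other plane. For a single plane $\tilde f=f$. The potential on plane $m$ is then $v_0*\tilde f_m$, and the Coulomb form is $D(f,f')=\sum_m\int f_m\,v_0*\tilde f'_m$.

The background charge is
\begin{equation}\label{back}
b_m=n+\xi_m,\qquad \xi_m=\sigma P_a*w_m,
\end{equation}
where $n>0$ and the $w_m$ are independent white noises. This is the Gaussian model of remote impurities with areal density $\sigma^2$, lying a distance $a$ behind the plane. The root mean square of $\xi_m$ is of order $\sigma/a$, and $\sigma=0$ is the uniform background. With $\phi_m=v_0*\tilde b_m$, the Hamiltonian is
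\begin{equation}\label{H}
H=T+\sum_{i<j}v_{|z_i-z_j|}(x_i-x_j)-\sum_j\phi_{m(j)}(x_j),\qquad T=-\kappa\sum_j\nabla_j^2,
\end{equation}
where $\kappa=\hbar^2/2m_e$ and electron $j$ belongs to plane $m(j)$.

The planes are grounded. That is, $H$ acts on the fermion Fock spaces of the planes, and its lowest eigenvalue $E(b)$ is taken over all electron numbers. Since the kinetic energy grows quadratically with the electron number, the ground space has finite dimension and $0\ge E\ge-C_L(1+\|\phi\|_\infty)^2$. The normalized trace over the ground space is denoted by $\langle\cdot\rangle$ and the disorder average by $\av$. The combined average $\av\langle\cdot\rangle$ is translation invariant.

The unit of length is chosen so that $a\ge2$, and $L\ge a$. We assume
\begin{equation}\label{cond}
\sigma\le\max\Big\{\sigma_0,\ {c_0\,na\over\sqrt{\ln a}}\Big\},
\end{equation}
where $\sigma_0$ is arbitrary and $c_0$ is a small numerical constant. Any fixed disorder is therefore allowed, and so is a family with $\sigma$ and $a$ both large. Constants $c$ and $C$ depend only on $\kappa$, $n$ and $\sigma_0$.

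Let $\rho_m$ be the sum of delta functions at the electrons of plane $m$. Write $b_m=P_1*\beta_m$, with $\beta_m=e^\lambda n+\sigma P_{a-1}*w_m$. The potential energy of an added electron, and its smoothed version, are
\begin{equation}
V_m=v_0*\trho_m-\phi_m,\qquad U_m=v_1*\trho_m-\phi_m=v_1*(\trho_m-\tbeta_m).
\end{equation}
Local charges and fields are controlled by
\begin{equation}\label{R}
R_m=1+P_1*\big(\trho_m+|\tbeta_m|\big)+P_{1/2}*\big|\nabla v_{1/2}*(\trho_m-\tbeta_m)\big|.
\end{equation}
Indeed, by (\ref{semi}) and (\ref{kernel}), $R(x+y)\le CR(x)$ for $|y|\le10$, the number of electrons within distance $10$ of $x$ is at most $CR(x)$, and
\begin{equation}\label{Rprop}
|\nabla U|\le R,\qquad V\ge U,\qquad P_1*(V-U)\le CR,\qquad \sum_i|\nabla_iU(x)|^2\le CR(x).
\end{equation}
Here $\nabla_i$ acts on the position of electron $i$. The last inequality uses $|\nabla v_s|^2\le CP_s$ for $s=1$ and $s=1+d$.

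The basic property of the ground state, proved in Appendix A, is
\begin{equation}\label{apriori}
\av\Big\langle\sum_m\int\big(U_m^2+R_m^4\big)\Big\rangle\le CL^2,\qquad
\av\Big\langle T+\sum_{i\ne j,\ r_{ij}\le2}{1\over r_{ij}}\Big\rangle\le CL^2,
\end{equation}
where $r_{ij}$ is the distance between two electrons. The bare potential of the impurities has a variance that diverges as $\ln L$. Equation (\ref{apriori}) says that the electrons remove this divergence.

Now include the self energy of the background,
\begin{equation}
F(w)=E(b)+\tfrac12D(b,b).
\end{equation}
As a minimum of affine functions, $E$ is concave in $b$. Along any fixed direction it is therefore differentiable almost everywhere, with the derivative given by the Hellmann-Feynman formula. This gives $\delta F/\delta w_m=-\sigma P_a*\langle V_m\rangle$.

The Gaussian Poincar\'e inequality \cite{Bog} states that $\Var F\le\av\sum_i(\partial_iF)^2$ for a square integrable function of independent standard normal variables that is locally Lipschitz in each of them. By (\ref{Rprop}), $\|P_a*V\|_2\le\|U\|_2+C\|R\|_2$. Hence (\ref{apriori}) yields
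\begin{equation}\label{var}
\Var F\le C\sigma^2L^2 .
\end{equation}

\section{Effective Charge-Plane Interaction}

Static charges $Z_\alpha$ are placed at $X_\alpha=(y_\alpha,z_\alpha)$, at a distance at least $h$ from the plane. We put $Z=\sum_\alpha|Z_\alpha|$ and assume $h\ge2a$ and $L\ge h^2$. Their potential $\varphi$ on the plane equals that of a surface charge $\delta$, where
\begin{equation}
\hat\delta(k)=\sum_\alpha Z_\alpha e^{-\omega z_\alpha}e^{-ik\cdot y_\alpha}.
\end{equation}
The only properties of $\delta$ needed for the error bounds are
\begin{equation}\label{delta}
\varphi_m=v_0*\tilde\delta_m,\qquad |\hat\delta_m(k)|\le Ze^{-\omega h}.
\end{equation}
We keep the index $m$ so that the argument can be used again in the next section.

The effective interaction is the energy of relaxation of the electrons,
\begin{equation}\label{W}
W=E(b+\delta)-E(b)+\Big\langle\sum_j\varphi_{m(j)}(x_j)\Big\rangle .
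\end{equation}
The total energy of the charges consists of $W$, their direct Coulomb energy and their energy in the potential of the unperturbed sample. On average the last part is a constant as $L\to\infty$, and exerts no force.

Completing the square, as in \cite{DM}, gives almost surely
\begin{equation}\label{split}
W=\Wc+\big[F(b+\delta)-F(b)-\partial_\delta F(b)\big],\qquad \Wc=-\tfrac12D(\delta,\delta).
\end{equation}
The first term is the classical one. As $L\to\infty$,
\begin{equation}\label{Vone}
\Wc\to\frac12\sum_{\alpha,\alpha'}Z_\alpha Z_{\alpha'}V_{\rm eff}(X_\alpha,X_{\alpha'}),\qquad
V_{\rm eff}(X,X')={-1\over\sqrt{|y-y'|^2+(z+z')^2}} .
\end{equation}
The bracket in (\ref{split}) contains all the quantum corrections, to all orders in the charges. Our task is to show that it is small compared with $Z^2/h$.

Let $\sigma>0$ and $Z\le\sigma h$. Adding $\delta$ to the background is the same as shifting the noise, $w\to w+\chi$, with $\hat\chi_m=e^{\omega a}\hat\delta_m/\sigma$. Since $h\ge2a$,
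\begin{equation}\label{chi}
|\hat\chi_m(k)|^2\le Z^2\sigma^{-2}e^{-\omega h}.
\end{equation}
The Cameron-Martin formula and the Hermite expansion \cite{Bog} read
\begin{equation}
\av F(w+\chi)=\av\big[F\,e^{(w,\chi)-\|\chi\|^2/2}\big]=\sum_{p\ge0}{1\over p!}\,\av\big[F\,{:}(w,\chi)^p{:}\big].
\end{equation}
The normal ordered powers are orthogonal for different $p$, and $\av[{:}(w,\chi)^p{:}\,{:}(w,\chi')^p{:}]=p!\,(\chi,\chi')^p$. The terms $p=0$ and $p=1$ equal $\av F$ and $\av\,\partial_\delta F$, so they cancel in (\ref{split}).

Both $F$ and the law of $w$ are translation invariant. We may therefore replace $\chi$ by a translate $\chi_y$ and average over $y$,
\begin{equation}\label{cov}
\av W-\Wc=\sum_{p\ge2}\av\big[(F-\av F)\,Y_p\big],\qquad
Y_p={1\over p!\,L^2}\int d^2y\;{:}(w,\chi_y)^p{:}\;.
\end{equation}
This average reduces the variance by the area of the system. With $g(y)=(\chi,\chi_y)$,
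\begin{equation}
\av Y_p^2={1\over p!\,L^2}\int g^p\le{g(0)^{p-2}\over p!\,L^2}\int g^2 .
\end{equation}
From (\ref{chi}) and (\ref{kernel}),
\begin{equation}
g(0)\le{2Z^2\over\sigma^2}P_h(0)\le{CZ^2\over\sigma^2h^2},\qquad
\int g^2\le{4Z^4\over\sigma^4}P_{2h}(0)\le{CZ^4\over\sigma^4h^2}.
\end{equation}
We apply the Cauchy-Schwarz inequality to (\ref{cov}) and use (\ref{var}). The factors of $L$ cancel, and the result is
\begin{equation}\label{mean}
\big|\av W-\Wc\big|\le{CZ^2\over\sigma h}.
\end{equation}
In the same way, the terms with $p\ge3$ contribute at most $CZ^3/\sigma^2h^2$.

The relative error in (\ref{mean}) is $C/\sigma$. For $a=h/2$ and $\sigma=c_0na/\sqrt{\ln a}$, the modulation of the background tends to zero and the absolute error is $O(h^{-2}\sqrt{\ln h})$. Apart from the logarithm, this is the order of the first correction in the RPA \cite{Stern}.

For fixed $\sigma$ and $a$, the term $p=2$ must be examined more closely. We do this for one plane. Let $w_k=\hat w(k)/L$. By translation invariance $\av[Fw_kw_{k'}^*]=0$ for $k\ne k'$, so that
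\begin{equation}\label{second}
\av[FY_2]={1\over2L^2}\sum_kK_L(k)\,|\hat\chi(k)|^2,\qquad K_L(k)=\av\big[F\,(|w_k|^2-1)\big].
\end{equation}
The variables $|w_k|^2-1$, one for each pair $\pm k$, are orthogonal. Their variance is $1$, or $2$ when $k=0$. Bessel's inequality and (\ref{var}) give
\begin{equation}\label{bessel}
{1\over L^2}\sum_kK_L(k)^2\le{2\,\Var F\over L^2}\le C\sigma^2 .
\end{equation}
This is the origin of perfect screening. If the plane left a finite fraction of the field unscreened, $K_L$ would behave as $1/|k|$, which just fails to be square integrable in two dimensions.

Extend $|K_L|$ to a step function, constant on the cells of the momentum lattice. By (\ref{bessel}), every sequence $L\to\infty$ has a subsequence along which these functions converge weakly in $L^2(\mathbb R^2)$ to some $K\ge0$. The subsequence does not depend on the charges. Along it, (\ref{chi}) and (\ref{second}) give
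\begin{equation}\label{limit}
\limsup_{L\to\infty}\big|\av W-\Wc\big|\le{Z^2\epsilon(h)\over h}+{CZ^3\over\sigma^2h^2},\qquad
\epsilon(h)={h\over2\sigma^2}\int{d^2k\over(2\pi)^2}\,K(k)\,e^{-|k|h}.
\end{equation}
By the Cauchy-Schwarz inequality $\epsilon(h)^2\le C\sigma^{-4}\int K^2e^{-|k|h}d^2k$. This tends to zero as $h\to\infty$, by dominated convergence. In particular, for a single charge and any fixed $n,\sigma,a>0$, every thermodynamic limit of the mean energy satisfies
\begin{equation}\label{law}
\av W(z)=-{Z^2\over4z}+o\Big({1\over z}\Big),\qquad z\to\infty .
\end{equation}
Applying (\ref{limit}) to a pair of charges and to each member separately gives the pair potential (\ref{Vone}), with an error $o(1/h)$.

We now turn to individual samples. In Appendix B a trial state is built by displacing the electrons so that they carry the classical induced charge. Writing $t_\pm=\max(\pm t,0)$, the result is that for a small constant $c_1>0$, $Z\le c_1h$ and $\sigma\ge0$,
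\begin{equation}\label{upper}
\av\,(W-\Wc)_+\le CZ^2\Big({1\over h^2}+{\sigma\over a^2}\Big)\ln h .
\end{equation}
For the uniform background there is no average, and at every density
\begin{equation}\label{clean}
W\le\Wc+CZ^2\,{\ln h\over h^2}.
\end{equation}
Thus the uniform gas exerts at least the full image attraction to leading order, whether or not it crystallizes.

Finally $|t|=2t_+-t$, so that (\ref{mean}) and (\ref{upper}) combine to
\begin{equation}\label{typical}
\av\,|W-\Wc|\le CZ^2\Big[{1\over\sigma h}+\Big({1\over h^2}+{\sigma\over a^2}\Big)\ln h\Big],\qquad Z\le h\min(\sigma,c_1).
\end{equation}
Keep the charges fixed, take $a=h/2$, and let $h\to\infty$ with $\sigma\to\infty$ and $\sigma\ln h/h\to0$. Then $h(W-\Wc)\to0$ in probability, uniformly in $L\ge h^2$, while the amplitude $\sigma/a$ of the modulation vanishes. The choice $\sigma=(h/\ln h)^{1/2}$ gives an error $O(h^{-3/2}\sqrt{\ln h})$.

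\section{Two Planes}

The charges now lie between the planes, $h\le z_\alpha\le d-h$, with $h\ge2a$ and $L\ge\max(h^2,d)$. All electron interactions, within each plane and between the planes, are contained in (\ref{H}).

The equivalent surface charges solve
\begin{equation}
\hat\delta_1+e^{-\omega d}\hat\delta_2=\sum_\alpha Z_\alpha e^{-\omega z_\alpha}e^{-ik\cdot y_\alpha},\qquad
e^{-\omega d}\hat\delta_1+\hat\delta_2=\sum_\alpha Z_\alpha e^{-\omega(d-z_\alpha)}e^{-ik\cdot y_\alpha},
\end{equation}
which gives
\begin{equation}
\hat\delta_1=\sum_\alpha Z_\alpha{\sinh\omega(d-z_\alpha)\over\sinh\omega d}\,e^{-ik\cdot y_\alpha},\qquad
\hat\delta_2=\sum_\alpha Z_\alpha{\sinh\omega z_\alpha\over\sinh\omega d}\,e^{-ik\cdot y_\alpha}.
\end{equation}
Since $\sinh\omega(d-z)/\sinh\omega d\le e^{-\omega z}$, the conditions (\ref{delta}) hold. Both appendices treat two planes, with constants independent of $d$. Therefore the bounds (\ref{mean}), (\ref{upper}), (\ref{clean}) and (\ref{typical}) hold without change.

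As $L\to\infty$, the classical term $-\frac12D(\delta,\delta)$ takes the form (\ref{Vone}) with
\begin{equation}
V_{\rm eff}(X,X')=-\int_0^\infty dk\,J_0(k|y-y'|)\,{e^{-kz'}\sinh k(d-z)+e^{-k(d-z')}\sinh kz\over\sinh kd}.
\end{equation}
Expanding the denominator in powers of $e^{-2kd}$ produces the infinite series of images found in \cite{DM}. For one charge at $z=td$, with $0<t<1$,
\begin{equation}
\Wc\to-{Z^2\over4d}\sum_{p=0}^\infty\Big[{1\over p+t}+{1\over p+1-t}-{2\over p+1}\Big]
={Z^2\over4d}\big[\psi(t)+\psi(1-t)+2\gamma\big],
\end{equation}
where $\psi$ is the digamma function and $\gamma$ is Euler's constant. At the midpoint this is $-Z^2\ln2/d$.

Fix $t$ and $Z$, and take $h=d\min(t,1-t)$, $a=h/2$ and $\sigma=(h/\ln h)^{1/2}$. Then (\ref{typical}) gives, for large $d$,
\begin{equation}\label{two}
\limsup_{L\to\infty}\ \av\,\Big|W-{Z^2\over4d}\big[\psi(t)+\psi(1-t)+2\gamma\big]\Big|=O\big(d^{-3/2}\sqrt{\ln d}\,\big).
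\end{equation}
If $\sigma$ and $a$ are instead held fixed as $d\to\infty$, we have only the relative error $C/\sigma$ of (\ref{mean}). The step leading to (\ref{limit}) does not carry over, because $F$ itself then depends on $d$.

\section{Conclusion}

The image interaction has been obtained from the exact ground state energy of one and two planes of electrons, with the terms left out of the Bohm-Pines treatment bounded at every density. For one plane, any amount of Gaussian charge disorder gives the classical law on average. For one or two planes, a vanishing modulation of the background gives it in typical samples. Two cases remain open: the lower bound for an exactly uniform background, and the exact asymptotics between two planes with fixed disorder.

\appendix
\section{}

Here (\ref{apriori}) is proved. The disorder is fixed until the last step. Sums over the planes are understood, and in this appendix $\|f\|_p^p=L^{-2}\langle\int|f|^p\rangle$. Divide each plane into equal square cells $Q$ with side between $1$ and $2$. Let $\nu(x)$ be the number of electrons in the cell containing $x$, let $R_Q=\sup_QR$, and put $A=1+\|\beta\|_4$. For fixed $L$ and $w$ all the norms of $U$, $R$ and $\nu$ are finite.

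The multipliers $k_i/\omega$ are bounded on $L^4(\Lambda)$, by the Mikhlin theorem and its periodic version \cite{Stein}. By scaling, their norms do not depend on $L$. Since $P_{1/2}*\rho\le CP_{1/2}*\nu$, the definition (\ref{R}) gives
\begin{equation}\label{A1}
\|R\|_4\le C\big(A+\|\nu\|_4\big).
\end{equation}

Choose a basis of ground states $\Psi$ with definite electron numbers. For any real bounded Lipschitz function $G$ of the positions, the Schr\"odinger equation gives
\begin{equation}\label{IMS}
\big(G\Psi,(H-E)G\Psi\big)=\kappa\Big(\Psi,\sum_i|\nabla_iG|^2\,\Psi\Big).
\end{equation}
No permutation symmetry of $G$ is needed for this identity.

\emph{Adding an electron.} Fix a point $x$ of a plane, and let $\varrho(x)$ be its distance to the nearest electron of that plane. Let $\theta(s)$ be $0$ for $s\le1$, $1$ for $s\ge2$ and linear in between. Take a normalized real orbital $f$ supported within $r_t/2$ of $x$, with $\kappa\int|\nabla f|^2=t/2$. By scaling a fixed profile we have $r_t=Ct^{-1/2}$. Let $t\ge t_0\ge1$, where $t_0$ is such that $r_t\le1/2$. Put
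\[
G=\theta\big(-U(x)/t\big)\,\theta\big(\varrho(x)/r_t\big).
\]
Add an electron in the orbital $f$ to $G\Psi$ and antisymmetrize. The state $G\Psi$ has no electron near the support of $f$. The terms of the antisymmetrized sum therefore have disjoint supports, and there is no exchange energy. Since $H\ge E$ for all electron numbers, (\ref{IMS}) gives
\[
0\le\Big\langle G^2\Big({t\over2}+\int f^2V\Big)\Big\rangle+\kappa\Big\langle\sum_i|\nabla_iG|^2\Big\rangle .
\]
On the support of $G$ we have $U(x)\le-t$. By (\ref{Rprop}),
\[
\int f^2V\le U(x)+CR(x)+\int f^2(V-U),\qquad
\sum_i|\nabla_iG|^2\le C\,{\bf1}_{U(x)\le-t}\big[R(x)+t\,{\bf1}_{\varrho(x)\le2r_t}\big].
\]
Also $G=1$ when $U(x)\le-2t$ and $\varrho(x)>2r_t$. It follows that
\[
t\,\big\langle{\bf1}_{U(x)\le-2t}\big\rangle\le C\Big\langle{\bf1}_{U(x)\le-t}\Big[R(x)+\int f^2(V-U)+t\,{\bf1}_{\varrho(x)\le2r_t}\Big]\Big\rangle .
\]
Integrate over $x\in Q$. Each term in the square bracket integrates to at most $CR_Q$. For the second this follows from (\ref{Rprop}), and for the third from $tr_t^2=C$. With $u_Q=\sup_QU_-$ we obtain
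\[
t\,\big\langle|\{x\in Q:U_-(x)\ge2t\}|\big\rangle\le C\big\langle R_Q\,{\bf1}_{u_Q\ge t}\big\rangle .
\]
Multiplying by $t^2$ and integrating over $t\ge t_0$ gives $\langle\int_QU_-^4\rangle\le C+C\langle R_Qu_Q^3\rangle$. Since $|\nabla U|\le R$, we also have $u_Q^4\le C\int_QU_-^4+CR_Q^4$. Young's inequality then gives $\langle u_Q^4\rangle\le C\langle R_Q^4\rangle$, and hence
\begin{equation}\label{A2}
\|U_-\|_4\le C\|R\|_4 .
\end{equation}

\emph{Removing an electron.} The potential energy of electron $j$ is
\[
I_j=U(x_j)-v_1(0)+\sum_{i\ne j}\big(v_{|z_i-z_j|}-v_{1+|z_i-z_j|}\big)(x_i-x_j).
\]
The terms of the sum are positive, and they exceed $c/r_{ij}$ when $r_{ij}\le2$. The Hamiltonian of the other electrons is at least $E$. Thus, if $G$ is symmetric in the other electrons of each plane, (\ref{IMS}) gives
\begin{equation}\label{remove}
\kappa\int|\nabla_j(G\Psi)|^2+\big(\Psi,G^2I_j\Psi\big)\le\kappa\Big(\Psi,\sum_i|\nabla_iG|^2\,\Psi\Big).
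\end{equation}
Take $G=U_+(x_j)$. By (\ref{Rprop}) and $\nabla v_1(0)=0$, we have $\sum_i|\nabla_iG|^2\le CR(x_j)^2$. Using $I_j\ge U(x_j)-C$ and summing over $j$,
\begin{equation}\label{A3}
L^{-2}\Big\langle\sum_jU_+(x_j)^3\Big\rangle\le C\|R\|_3^3 .
\end{equation}
The choice $G=1$ gives, together with (\ref{A2}),
\begin{equation}\label{A4}
\Big\langle T+c\sum_{i\ne j,\ r_{ij}\le2}{1\over r_{ij}}\Big\rangle\le\Big\langle\sum_j\big[C+U_-(x_j)\big]\Big\rangle\le CL^2\|R\|_4^2 .
\end{equation}

\emph{Electrostatics.} The $U_m$ are the values on the planes of the three dimensional potential $U$ of the surface charges $\bar\rho_m-b_m$, where $\bar\rho_m=P_1*\rho_m$. For a nondecreasing $C^1$ function $\Theta$ with $\Theta(0)=0$, Green's formula gives
\[
\sum_m\int(\bar\rho_m-b_m)\,\Theta(U_m)={1\over4\pi}\int_{\Lambda\times\mathbb R}\big[\Theta'(U)|\nabla U|^2+\lambda^2U\Theta(U)\big].
\]
The integrand on the right is nonnegative. Keep one outer half space for each plane. Its contribution is $(4\pi)^{-1}\int\Theta(U_m)\,\omega U_m$, where the operator $\omega$ is the limit of $(1-P_s)/s$ as $s\to0$. Symmetrizing the double integral with $P_s$ and using (\ref{kernel}), we get
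\begin{equation}\label{kato}
\int(\bar\rho-b)\,\Theta(U)\ge c\lambda\int U\Theta(U)+c\iint{[U(x)-U(y)]\,[\Theta(U(x))-\Theta(U(y))]\over|x-y|^3}.
\end{equation}
This is an inequality of Kato type. Jensen's inequality and (\ref{kato}) with $\Theta=-U_-^3$ give
\begin{equation}\label{A5}
\sum_j(P_1*U_-)(x_j)^3\le\int\bar\rho\,U_-^3\le\int b\,U_-^3 .
\end{equation}

\emph{Local density.} By (\ref{semi}), $U-P_1*U=2\pi\int_1^2P_s*(\trho-\tbeta)\,ds$. Therefore
\[
c\,\nu\le U_++P_1*U_-+CP_1*|\tbeta| .
\]
Evaluate this at $x_j$, take the cube and sum over $j$. The left side dominates $c\int\nu^4$. By (\ref{A3}), (\ref{A5}), (\ref{A2}) and H\"older's inequality,
\[
\|\nu\|_4^4\le C\big(\|R\|_4^3+A\|R\|_4^3+A^3\|\nu\|_4\big).
\]
With (\ref{A1}) this closes, and gives
\begin{equation}\label{A6}
\|R\|_4+\|\nu\|_4+\|U_-\|_4\le CA .
\end{equation}

\emph{Positive part of the potential.} Equation (\ref{A3}) controls $U_+$ only where there are electrons. To extend the bound, write $u=U_+$ and
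\[
I=\iint{[u(x)-u(y)]^2\,[u(x)+u(y)]\over|x-y|^3}.
\]
Equation (\ref{kato}) with $\Theta=U_+^2$ gives, for a constant $c_2>0$,
\begin{equation}\label{A7}
\int bu^2+c_2I+c_2\lambda\int u^3\le\int\bar\rho\,u^2 .
\end{equation}
For $B,u,u'\ge0$ and $\eta,\eta'>0$, two applications of Young's inequality give
\begin{equation}\label{young}
B\,|u^2-u'^2|\le\eta\,(u-u')^2(u+u')+\eta'(u^2+u'^2)+{B^4\over32\,\eta^2\eta'} .
\end{equation}
Since $\bar\rho\le CP_1*\nu$, the right side of (\ref{A7}) is at most
\[
C\int\nu u^2+C\iint\nu(x)P_1(x-y)\,|u(y)^2-u(x)^2| .
\]
Using (\ref{young}) with small constants $\eta,\eta'$, and $|\nabla U|\le R$ within each cell,
\begin{equation}\label{A8}
\int\bar\rho\,u^2\le{c_2\over2}I+{n\over8}\int u^2+C\int\nu^4+C\sum_j\big[u(x_j)^2+R(x_j)^2\big].
\end{equation}

The background in (\ref{A7}) need not be positive. Call a square good if the mean of $b$ over it is at least $n/2$. If $\Lambda$ is good, divide it repeatedly into four equal squares. Stop at a square when its side is less than $2$ or one of its quarters is not good. This partitions $\Lambda$ into good squares $S$. Let $\ell(x)$ be the side of the one containing $x$. On each of them,
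\[
{n\over2}\int_Su^2\le\int_Sbu^2+{1\over\ell^2}\iint_{S\times S}|b(x)|\,|u(y)^2-u(x)^2| .
\]
Apply (\ref{young}) with $\eta=c_2/8\ell$ and $\eta'=n/16$, and sum over $S$. The result is
\begin{equation}\label{A9}
{n\over2}\int u^2\le\int bu^2+{c_2\over2}I+c_2\lambda\int u^3+{n\over8}\int u^2+C\int\ell^2(1+b^4).
\end{equation}
If $\Lambda$ is not good, put $\ell=L$. Then (\ref{A9}) still holds, because $(n+|b|)u^2\le c_2\lambda u^3+CL^2(1+b^4)$.

Adding (\ref{A7}), (\ref{A8}) and (\ref{A9}), and using (\ref{A3}) and (\ref{A6}), we find
\begin{equation}\label{A10}
\|U_+\|_2^2\le CA^4+CL^{-2}\int\ell^2(1+b^4).
\end{equation}

\emph{Disorder average.} The fields $b$ and $\beta$ are Gaussian with variance at most $C\sigma^2/a^2\le C$, so all their moments are bounded. The mean of $\xi$ over a square of side $s$ has variance at most $C\sigma^2/(s+a)^2$. The event $\ell(x)=s\ge2$ requires that $\Lambda$, or one of four specified squares of side $s/2$, is not good. Hence, summing over the possible sides $s=2^{-p}L\ge2$,
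\[
\av\,\ell(x)^4\le16+5\sum_ss^4\exp\Big[-{c'\,n^2(s+a)^2\over\sigma^2}\Big],
\]
with a numerical constant $c'$. For $\sigma\le\sigma_0$ the sum is bounded. In the other case of (\ref{cond}), choose $c_0^2\le c'/4$. Each term is then at most $(s/a)^4\,2^{-8s/a}$, and the sum is again bounded. Averaging (\ref{A4}), (\ref{A6}) and (\ref{A10}) proves (\ref{apriori}).

\section{}

Here (\ref{upper}) is proved. Norms are now the ordinary ones on $\Lambda$, and $f^*(x)=\sup_{|y|\le2}|f(x+y)|$. We use the Sobolev bound $\|f^*\|_2\le C(\|f\|_2+\|\nabla^2f\|_2)$ and the bound $\sum_j|f(x_j)|\le C\int Rf^*$. Put
\[
\mathcal E=Z^2\Big({1\over h^2}+{\sigma\over a^2}\Big)\ln h,\qquad \tau={1\over h}+{\sigma\over a}.
\]
Since $h\ge a$, we have $Z^2\tau\ln h/h\le\mathcal E$.

\emph{Trial state.} Let $\delta'$ be the part of $\delta$ with $|k|\ge h^{-2}$. Define a displacement on each plane by $\hat u_m=ik\,\hat\delta'_m/nk^2$, so that $-n\nabla\cdot u_m=\delta'_m$. By (\ref{delta}), for $1\le p\le4$,
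\begin{equation}\label{B1}
\|u\|_2\le CZ\sqrt{\ln h},\qquad \|\nabla^pu\|_2+\|\nabla^p\varphi\|_2\le{CZ\over h^p},\qquad
\|u\|_\infty\le{CZ\over h},\qquad \|\nabla u\|_\infty\le{CZ\over h^2}.
\end{equation}
For small $c_1$ the last two norms are at most $1/4$. The map $x\to x+tu_m(x)$ is then a diffeomorphism for $|t|\le1$. Apply it to all electrons, including the square root of the Jacobian $\mathcal J_t$ so that the transformation is unitary. Let $e(t)$ be the expectation of $H$ in the transformed ground state.

The function $e(t)$ has its minimum at $t=0$, so $e'(0)=0$. The variational principle applied to (\ref{W}) gives
\begin{equation}\label{B2}
W\le\big[e(1)-e(0)-e'(0)\big]-\Big\langle\int\Xi\,d\rho\Big\rangle,\qquad \Xi(x)=\varphi(x+u(x))-\varphi(x).
\end{equation}
The square bracket is the sum of the second order Taylor remainders of the three terms of $H$. We show that the right side of (\ref{B2}) differs from $\Wc$ by terms whose absolute values have mean $O(\mathcal E)$.

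\emph{Kinetic and background terms.} The transformed kinetic energy is
\[
\kappa\sum_j\int\Big|\big(1+t\nabla u(x_j)\big)^{-T}\Big(\nabla_j\Psi-\tfrac12\Psi\,\nabla\ln\mathcal J_t(x_j)\Big)\Big|^2 .
\]
The second $t$ derivative of the integrand is bounded by $C(|\nabla u|^2|\nabla_j\Psi|^2+|\nabla^2u|^2|\Psi|^2)$. By translation invariance, (\ref{apriori}) and (\ref{B1}), the mean of this remainder is at most $CZ^2/h^2$.

The remainder of the background term is at most $C\int R\,(u^*)^2(\nabla^2\phi)^*$. From (\ref{back}), $\av|\nabla^p\phi|^2\le C\sigma^2a^{-2p}$ for $p=2,3,4$. The mean of this remainder is therefore at most $CZ^2\sigma a^{-2}\ln h$.

\emph{Replacing $\rho$ by $n$.} Let $\eta$ be a smooth probability density supported in the unit disc. By (\ref{Rprop}), $|\eta*V|\le P_1*(C|U|)+CR$, so that $\av\langle\|\eta*V\|_2^2\rangle\le CL^2$.

In momentum space $\rho-b$ is obtained from $V$ by the inverse Coulomb matrix. Its eigenvalues are $\omega/2\pi$ for one plane and $\omega/2\pi(1\pm e^{-\omega d})$ for two. Since $L\ge h$ and $d\ge h$, they are at most $C(|k|+1/h)$. Separating the modes with $|k|>1/h$ from the others, we can write
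\[
\eta*(\rho-b)=\nabla\cdot J+J'/h,\qquad \|J\|_2+\|J'\|_2\le C\|\eta*V\|_2 .
\]
Now $\rho-n=(\rho-\eta*\rho)+\eta*(\rho-b)+\eta*\xi$. For any smooth $f$ it follows that
\begin{equation}\label{B3}
\Big|\int f\,d(\rho-n)\Big|\le C\int\Gamma\,\big[(\nabla f)^*+\tau|f|\big],\qquad
\Gamma=R+|J|+|J'|+{a\over\sigma}|\eta*\xi| ,
\end{equation}
where the last term is omitted if $\sigma=0$. Translation invariance gives $\av\langle\Gamma(x)^2\rangle\le C$ at every point.

By (\ref{B1}), $\int|\Xi|\le CZ^2\sqrt{\ln h}/h$ and $\int(\nabla\Xi)^*\le CZ^2\sqrt{\ln h}/h^2$. Thus $\int\Xi\,d\rho$ may be replaced by $n\int\Xi$, with a mean error $O(\mathcal E)$.

\emph{Interaction term.} Consider points $x$ and $y$ on planes separated by $s=0$ or $s=d$. Let $r$ be their distance in space and $\zeta=u(x)-u(y)$. The remainder of the interaction is $\frac12\sum_{i\ne j}\mathcal K(x_i,x_j)$, where
\[
\mathcal K(x,y)=\int_0^1dt\,(1-t)\,(\zeta\cdot\nabla)^2v_s(x-y+t\zeta).
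\]
In both cases $|\zeta|\le r\min(1/4,\,CZ/h^2)$. Hence, by (\ref{kernel}),
\[
|\mathcal K|\le{C|\zeta|^2\over r^3},\qquad |\nabla_x\mathcal K|\le{C|\zeta|^2\over r^4}+{C|\zeta|\,|\nabla u(x)|\over r^3}.
\]
Split $\mathcal K$ by a smooth cutoff into a near part, which vanishes for $r\ge2$, and a far part $\mathcal K_f$, which vanishes for $r\le1$.

The near part is bounded by $C[(\nabla u)^*(x)]^2/r$. By (\ref{apriori}), its sum over the electrons has mean absolute value at most $CZ^2/h^2$. Its integral against $n^2$ obeys the same bound.

For the far part, write $\rho\otimes\rho-n\otimes n=(\rho-n)\otimes\rho+n\otimes(\rho-n)$ and apply (\ref{B3}) to the factor $\rho-n$. Since $\mathcal K_f$ is symmetric and $\av\langle\Gamma(x)\Gamma(y)\rangle\le C$,
\begin{equation}\label{B4}
\av\Big\langle\Big|\iint\mathcal K_f\,d(\rho\otimes\rho-n\otimes n)\Big|\Big\rangle
\le C\iint\Big[{\bar\zeta^2\over(1+r)^4}+{\bar\zeta\,(\nabla u)^*(x)\over(1+r)^3}+{\tau\,\bar\zeta^2\over(1+r)^3}\Big].
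\end{equation}
Here $\bar\zeta=|\zeta|+(\nabla u)^*(x)+(\nabla u)^*(y)$ accounts for the local suprema.

At fixed $x-y$, (\ref{B1}) gives $\int\bar\zeta^2d^2x\le CZ^2\ln h$. If $r\le h$, the points lie on the same plane and we also have $\int\bar\zeta^2d^2x\le CZ^2(1+r)^2/h^2$. Split the integral over $x-y$ at $r=h$. The first two terms of (\ref{B4}) then give at most $CZ^2\ln h/h^2$, and the third gives at most $CZ^2\tau\ln h/h$. The same splitting shows that
\begin{equation}\label{B5}
\iint{|\zeta|^2\over r^3}\le CZ^2\,{\ln h\over h}.
\end{equation}

\emph{The classical term.} Up to a mean absolute error $O(\mathcal E)$, the right side of (\ref{B2}) is now the nonrandom number
\begin{equation}\label{B6}
{n^2\over2}\iint\mathcal K-n\int\Xi .
\end{equation}
Replace $\mathcal K$ by $\frac12(\zeta\cdot\nabla)^2v_s(x-y)$ and $\Xi$ by $u\cdot\nabla\varphi$. By (\ref{B5}) and (\ref{B1}), the errors are at most $CZ^3\ln h/h^3$ and $CZ^2\sqrt{\ln h}/h^2$, respectively.

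Let $n_t$ be the uniform density $n$ transported by $x\to x+tu$. Then $\dot n_0=\delta'$. Also $D(n,\ddot n_0)=0$, since the total charge on each plane is conserved. Differentiating $\frac12D(n_t,n_t)$ twice at $t=0$ therefore gives
\[
{n^2\over2}\iint(\zeta\cdot\nabla)^2v_s(x-y)=D(\delta',\delta').
\]
Moreover $n\int u\cdot\nabla\varphi=D(\delta',\delta)=D(\delta',\delta')$. Hence (\ref{B6}) equals $-\frac12D(\delta',\delta')+O(\mathcal E)$.

Finally, the omitted modes contribute
\[
0\le D(\delta,\delta)-D(\delta',\delta')\le{CZ^2\over L^2}\sum_{|k|<h^{-2}}{1\over\omega}\le{CZ^2\over h^2},
\]
because $L\ge h^2$. Thus $\av(W-\Wc)_+\le C\mathcal E$, which is (\ref{upper}).

\end{document}
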